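\documentclass[aps,pra,preprint,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\newcommand{\tr}{\mathrm{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newtheorem{result}{Result}

\begin{document}

\title{Universal detection of distillable entanglement in Gaussian states of any number of modes: a single Stokes operator suffices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An entanglement test is universal for a class of states if it needs no further knowledge of the state. Dutta, Ghosh, Kim, and Sengupta gave such tests for two-mode Gaussian states, using either tomography or several measurements that include SWAP operators. They left open optimality and the multimode case. We show that one photon-number difference, recorded behind two local beam splitters on two copies, determines the whole symplectic spectrum of the partial transpose of any Gaussian state. The number of modes and the displacement are arbitrary, no reference beam is used, and there is no critical detection efficiency. For centered two-mode states, Simon's criterion becomes a bound on the fourth moment of this difference. We prove that single-copy Gaussian measurements are universal only if they amount to tomography, and we find the least number of copies for a test that is insensitive to local Gaussian unitaries. Finally, we attain the optimal sample size for two modes with at most five copies at a time. If the purity is bounded below, the Stokes operator needs a sample size independent of the energy and of the number of modes, whereas that of tomography grows quadratically with the number of modes.
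\end{abstract}
\maketitle

\section{Introduction}

Entanglement has to be verified before it can be relied upon in a quantum protocol. A state shared by Alice and Bob is separable if it is a mixture of product states,
\begin{equation}
\rho=\int d\pi(\lambda)\,\rho_A^{\lambda}\otimes\rho_B^{\lambda},
\end{equation}
and it is entangled otherwise. For the Gaussian states of quantum optics~\cite{Weedbrook}, the mathematical side of this question is well understood. A two-mode Gaussian state is separable exactly when it has a positive partial transpose (PPT)~\cite{Simon,Duan}. The same holds whenever one party has a single mode~\cite{WW}. For any number of modes, a Gaussian state is distillable exactly when it is not PPT~\cite{Giedke}.

These criteria take the covariance matrix as input. For an unknown state this matrix can be reconstructed by homodyning~\cite{DAuria}, and several schemes try to avoid the reconstruction. The photodetection scheme of Ref.~\cite{FC} needs some prior information on the state. Global and local purities give bounds on the entanglement but leave some states undecided~\cite{ASI}. Single-copy intensity moments give bounds in general, and exact values under assumptions such as thermal marginals~\cite{Barasinski,Gondret}. With three modes, phase-dependent terms remain that these moments only bound~\cite{He}.

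Dutta, Ghosh, Kim, and Sengupta~\cite{Dutta} asked for a universal test for two modes. Their single-copy schemes amount to tomography, and they conjectured that the use of single copies is the reason, as it is in finite dimensions~\cite{Lu,Carmeli}. Their two-copy scheme avoids tomography. For a general state it uses seven measurements, three of them SWAP operators. They left open whether it is optimal, whether the SWAP operators can be replaced by realistic measurements, and how to treat more modes.

Our building block is due to Hertz, Oreshkov, and Cerf~\cite{HOC}. For a single mode, they introduced a symplectically invariant Stokes operator on two copies, found its distribution for centered Gaussian states, and removed displacements with a third copy. The same symmetry between copies underlies recent tests of Gaussianity~\cite{Dai,Rad,Briet}. Griffet, Haas, and Cerf~\cite{GHC} used multicopy spin observables for several sufficient entanglement criteria, and noted that Simon's criterion would take four or five copies in their approach. The closest entanglement test is that of Deside, Haas, and Cerf~\cite{DHC}, who measure the $k$-th moment of the partial transpose by interfering $k$ copies. For two-mode Gaussian states the second and third moments settle separability, so three copies suffice. Recovering the $n$ symplectic eigenvalues of $n$ modes from such moments requires a number of copies that grows with $n$.

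The cost of tomography itself is now known. Learning an $n$-mode Gaussian state to trace distance $\varepsilon$ takes $\Theta(n^2/\varepsilon^2)$ copies with collective measurements, even for pure states~\cite{Chen}. With Gaussian measurements the cost must also grow with the energy~\cite{CGYZ}. Adaptive non-Gaussian protocols remove that growth on blocks of $4n+6$ copies, or on smaller blocks if the thermal occupations are bounded~\cite{Rubin}.

In this paper we show that two copies and one fixed observable are enough for every $n$. Alice and Bob each measure the Stokes operator of Ref.~\cite{HOC}, summed over their modes, and \emph{subtract} their outcomes. The subtraction performs the partial transposition.

Section~\ref{s2} recalls the separability criterion. Section~\ref{s3} describes the measurement and derives its statistics, and Section~\ref{s4} treats inefficient detectors. Section~\ref{s5} deals with the single-copy conjecture, the number of copies per run, and the sample size. We conclude in Section~\ref{s6}. The longer proofs are in the Appendix.

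\section{Separability criterion and logarithmic negativity}\label{s2}

Consider $n$ modes divided between Alice and Bob. The quadratures $\hat R=(\hat q_1,\hat p_1,\dots,\hat q_n,\hat p_n)^T$ obey $[\hat R_k,\hat R_l]=iJ_{kl}$, where $J=\bigoplus\omega$ and $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. The Wigner function of a Gaussian state $\rho_{d,\Gamma}$ is the normal density with mean $d$ and covariance $\Gamma$, where $\Gamma+\frac i2J\ge0$. The state is \emph{centered} if $d=0$. Its purity is $\mu=\det(2\Gamma)^{-1/2}$.

Let $\Lambda$ reverse Bob's momenta. By Williamson's theorem there is a symplectic matrix $S$ with
\begin{equation}\label{will}
S\Lambda\Gamma\Lambda S^T=\bigoplus_{k=1}^n\frac{y_k}{2}I_2,\qquad 0<y_1\le\dots\le y_n .
\end{equation}
We call $(y_k)$ the \emph{transposed spectrum}, and put
\begin{equation}
x_k=y_k^2-1>-1,\qquad\text{so that}\qquad\prod_k(1+x_k)=\mu^{-2}.
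\end{equation}
The state is PPT exactly when $x_1\ge0$. Its logarithmic negativity is $E_N=\sum_k\max(0,-\ln y_k)$~\cite{VW}.

For two modes, write $\Gamma=\left(\begin{smallmatrix}A&C\\C^T&B\end{smallmatrix}\right)$. Since $y_1^2+y_2^2\ge2y_1y_2\ge2$, we have $x_2\ge|x_1|$. Simon's criterion~\cite{Simon} therefore reads
\begin{equation}\label{simon}
\rho\ \text{is separable}\iff x_1x_2\ge0 .
\end{equation}

\section{Measurement (one setting, passive optics)}\label{s3}

Take two copies of the state, and mark the operators of the second by a prime. Each party applies a $\pi/2$ phase shift to the second copy and mixes the copies on a 50-50 beam splitter. The output modes are $\hat c_{j\pm}=(\hat a_j\mp i\hat a_j')/\sqrt2$. Their photon-number difference is the Stokes operator~\cite{HOC}
\begin{equation}
\hat L_j=\hat c_{j+}^\dagger\hat c_{j+}-\hat c_{j-}^\dagger\hat c_{j-}=\hat q_j\hat p_j'-\hat p_j\hat q_j' .
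\end{equation}
Let $\hat L_A$ and $\hat L_B$ be the sums over Alice's and Bob's modes. Our observable is
\begin{equation}
\hat K=\hat L_A-\hat L_B .
\end{equation}
Only the total count at each output port enters, so the detectors need not resolve the modes. Two beam splitters and four photon counters serve for any $n$. Each run gives one integer $K$.

\begin{result}\label{r1}
For every Gaussian state, $\av{e^{i\theta K}}=G(\sin^2\frac\theta2)$, where
\begin{equation}\label{G}
G(s)=\prod_{k=1}^n\frac1{1+x_ks}\exp\left(-\frac{w_ks}{1+x_ks}\right).
\end{equation}
The numbers $w_k\ge0$ vanish for centered states. Whatever the displacement, the distribution of $K$ determines the transposed spectrum. Moments up to order $8n$ suffice, and for centered states moments up to order $2n$ suffice.
\end{result}

To derive Eq.~\eqref{G}, let $|\theta|<\pi$ and $t=\tan\frac\theta2$. The Weyl symbol of $e^{i\theta\hat c^\dagger\hat c}$ is $2(1+e^{i\theta})^{-1}e^{it(q^2+p^2)}$. We multiply these symbols over the output modes, with $\theta$ or $-\theta$ as appropriate, and average with the Wigner function. This gives
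\begin{equation}\label{weyl}
\av{e^{i\theta K}}=(1+t^2)^n\,\mathbb E\exp\left(2it\,\xi^T\Lambda J\Lambda\,\xi'\right),
\end{equation}
where $\xi$ and $\xi'$ are independent normal vectors with mean $d$ and covariance $\Gamma$. The minus sign in $\hat K$ has turned $J$ into $\Lambda J\Lambda$.

Put $\zeta=S\Lambda\xi$ and $\zeta'=S\Lambda\xi'$. Then $\xi^T\Lambda J\Lambda\xi'=\sum_k\zeta_k^T\omega\zeta_k'$. By Eq.~\eqref{will}, the two-component vectors $\zeta_k,\zeta_k'$ are all independent, with covariance $\frac12y_kI_2$. After a rotation their common mean is $(b_k,0)$. Drop the index $k$ and write $\zeta=(\alpha,\beta)$. Averaging first over $\zeta'$, and then over $\alpha$ and $\beta$, we obtain
\begin{equation}
\mathbb E\,e^{2it\zeta^T\omega\zeta'}
=\mathbb E\,e^{-t^2y\alpha^2}\;\mathbb E\,e^{-2itb\beta-t^2y\beta^2}
=\frac1{1+t^2y^2}\exp\left(-\frac{2t^2yb^2}{1+t^2y^2}\right).
\end{equation}
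With $s=t^2/(1+t^2)$ we have $1+t^2y^2=(1+t^2)(1+xs)$. This proves Eq.~\eqref{G} with $w_k=2y_kb_k^2$. The case $\theta=\pi$ follows by continuity.

Next we recover the spectrum. The distribution of $K$ fixes the rational function
\begin{equation}\label{res}
-\frac{G'(s)}{G(s)}=\sum_k\frac{x_k}{1+x_ks}+\sum_k\frac{w_k}{(1+x_ks)^2}.
\end{equation}
The displacement enters only the second sum, which has no residues. Hence, for $x\ne0$, the residue at $s=-1/x$ equals the number of indices $k$ with $x_k=x$. The remaining $x_k$ vanish. In particular, the state fails to be PPT exactly when Eq.~\eqref{res} has a pole at some $s>1$. Neither this test nor the value of $E_N$ requires knowledge of $n$.

To pass to moments, we use the Chebyshev identity, valid for integer $K$,
\begin{equation}\label{F}
\cos K\theta=\sum_{j\ge0}F_j\,(-s)^j,\qquad
F_j=\frac{4^j}{(2j)!}\prod_{i=0}^{j-1}(K^2-i^2)\ge0 .
\end{equation}
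The characteristic function is analytic at $\theta=0$. Thus $K$ has exponential moments, and Eq.~\eqref{G} extends to imaginary $\theta$ up to the first singularity~\cite{Lukacs}. It follows that
\begin{equation}\label{h}
G(s)=\sum_jh_j(-s)^j,\qquad h_j=\av{F_j}.
\end{equation}
Equation~\eqref{res} has the form $P/Q$ with $\deg P\le2n-1$, $\deg Q\le2n$, and $Q(0)=1$. Suppose that two such functions share their first $4n$ Taylor coefficients. Then $P_1Q_2-P_2Q_1$ has degree below $4n$ and is divisible by $s^{4n}$, so it vanishes. Hence $h_1,\dots,h_{4n}$ suffice. For centered states $1/G$ is a polynomial of degree at most $n$, which is fixed by $h_1,\dots,h_n$. This completes the proof of Result~\ref{r1}.

The scheme therefore decides distillability and gives $E_N$ for every Gaussian state. It decides separability whenever one party holds one mode. It is far from tomography, since the distribution of $K$ depends on at most $2n$ functions of the $2n^2+3n$ parameters of the state.

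\emph{Removing the displacement.} Suppose that both parties mix $k+1$ copies with the same real orthogonal matrix, whose first row is proportional to $(1,\dots,1)$. The total covariance matrix is unchanged, and the whole mean goes to the first output:
\begin{equation}\label{center}
\rho_{d,\Gamma}^{\otimes(k+1)}\longmapsto\rho_{\sqrt{k+1}\,d,\Gamma}\otimes\rho_{0,\Gamma}^{\otimes k}.
\end{equation}
As in Ref.~\cite{HOC}, a third copy thus reduces every state to a centered one. The distribution of $K$ then depends on the transposed spectrum and on nothing else.

\emph{Two modes.} For a centered state, $h_1=x_1+x_2$ and $h_2=h_1^2-x_1x_2$. Also $F_1=2K^2$ and $F_2=\frac23(K^4-K^2)$. Criterion~\eqref{simon} becomes
\begin{equation}\label{kurt}
\rho\ \text{is separable}\iff\av{K^4}\le\av{K^2}+6\av{K^2}^2 .
\end{equation}
The same two moments give $x_{1,2}=\frac12\big(h_1\mp\sqrt{4h_2-3h_1^2}\big)$, and hence $E_N$. For example, the two-mode squeezed vacuum (TMSV) has $y_{1,2}=e^{\mp2r}$ and exceeds the bound by $6\sinh^22r$.

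\emph{Other information in the same runs.} The derivation applies to any choice of signs and any subset of modes. Thus $L_A+L_B$ gives the ordinary symplectic spectrum, while $L_A$ and $L_B$ give the local ones. For two modes this yields all four determinants $\det A$, $\det B$, $\det C$, $\det\Gamma$ sought in Ref.~\cite{Dutta}, because $y_1^2+y_2^2=4(\det A+\det B-2\det C)$. If several parties each record their own Stokes operator, one data set gives $E_N$ across every bipartition.

\section{Robustness against detector inefficiency}\label{s4}

We use the loss model of Ref.~\cite{Dutta}, in which detector $i$ registers each photon independently with probability $\eta_i$. Write $K=\sum_{i=1}^4\sigma_iN_i$, where $\sigma_i=\pm1$ and the $N_i$ are the ideal counts. Let $N_i'$ be the registered counts.

\begin{result}\label{r2}
For any known efficiencies $\eta_i>0$, finitely many moments of the registered counts determine the transposed spectrum of every Gaussian state.
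\end{result}

Given $N_i$, the count $N_i'$ is binomial, so $[1+(z-1)/\eta_i]^{N_i'}$ has mean $z^{N_i}$. Therefore
\begin{equation}
\mathcal K_j=\frac{d^j}{d\lambda^j}\prod_{i=1}^4\left(1+\frac{e^{\sigma_i\lambda}-1}{\eta_i}\right)^{N_i'}\bigg|_{\lambda=0}
\end{equation}
has mean $\av{K^j}$. It is a polynomial of degree $j$ in the registered counts, so its variance is finite for every Gaussian state. Result~\ref{r2} now follows from Result~\ref{r1}.

For a common efficiency $\eta$, put $K'=\sum_i\sigma_iN_i'$ and $N'=\sum_iN_i'$. The two estimators needed in Eq.~\eqref{kurt} are
\begin{align}
\eta^2\mathcal K_2&=K'^2-(1-\eta)N',\\
\eta^4\mathcal K_4&=K'^4-6(1-\eta)K'^2N'+3(1-\eta)^2N'^2\nonumber\\
&\quad+4(1-\eta)(2-\eta)K'^2-(1-\eta)(6-6\eta+\eta^2)N' .
\end{align}

If the common efficiency is unknown, one may apply the test directly to $K'$. Uniform loss commutes with passive optics, so this tests the covariance matrix $\eta\Gamma+\frac12(1-\eta)I$. Loss is a local operation, and hence a separable state still satisfies the criterion. For the TMSV one finds
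\begin{equation}
y_1=1-\eta(1-e^{-2r})<1\qquad\text{for all }\eta>0,\ r>0 .
\end{equation}
Its critical efficiency is thus zero even without correction. For comparison, the uncorrected reconstruction of Ref.~\cite{Dutta} has critical efficiencies from $0.848$ at $r=0.5$ to $0.433$ at $r=2.5$.

\section{Optimality of detection without tomography}\label{s5}

\emph{Single copies.} We first take up the conjecture of Ref.~\cite{Dutta}. A single-copy scheme is a family of observables, fixed in advance, whose expectation values are known exactly. We call it \emph{quadratic} if the observables are polynomials of degree at most two in the quadratures. This covers the data used in the single-copy schemes of Ref.~\cite{Dutta}. It also covers every family of Gaussian measurements, local or not, since their outcome distributions are fixed by their first two moments.

\begin{result}\label{r3}
A quadratic single-copy scheme that decides separability of all two-mode Gaussian states determines all fourteen parameters of the state. Without the restriction to quadratic schemes, there is a universal single-copy scheme that does not determine the state.
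\end{result}

The first statement is proved in Appendix~\ref{a1}. For the second, take all bounded observables that are real in the Fock basis. They cannot distinguish $\rho$ from its full transpose $\rho^T$, but they determine $\frac12(\rho+\rho^T)$. The Wigner function of this state is a mixture of at most two normal densities, and a finite normal mixture determines its components~\cite{YS}. So the data fix the pair $\{\rho,\rho^T\}$, whose members are both separable or both entangled.

\emph{Copies per run.} The last example withholds only one bit. A stronger requirement is that a test reveal nothing about local displacements, phases, and squeezing, none of which affects entanglement. We call a measurement on $\rho^{\otimes k}$ \emph{blind} if its outcome probabilities do not change when a local Gaussian unitary is applied to the Gaussian state $\rho$. For centered states we allow only unitaries without displacement. The measurement itself may be any POVM.

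\begin{result}\label{r4}
The least number of copies on which blind measurements can decide separability of two-mode Gaussian states is two for centered states and three for general states. The measurement of $K$ attains both values.
\end{result}

Attainability follows from Eqs.~\eqref{G} and \eqref{center}. In Appendix~\ref{a2} we show that, with fewer copies, every outcome probability of a blind measurement is an affine function of the three purities $\mu_A,\mu_B,\mu$. This explains why the SWAP operators of Ref.~\cite{Dutta} give $\det A$, $\det B$, and $\det\Gamma$, while $\det C$ needs another method.

\emph{Sample size.} We now count the total number of copies, assuming ideal detectors. The task is to distinguish PPT states from states with $y_1\le e^{-\varepsilon}$, with error probability at most $\delta$. Here $0<\varepsilon\le\frac12$ and $0<\delta\le\frac18$. For two modes, this means distinguishing separable states from states with $E_N\ge\varepsilon$. No bound on the energy is assumed. Centering by Eq.~\eqref{center} is understood, so $K$ uses three copies per run.

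\begin{result}\label{r5}
(a) For two modes and purity at least $\mu_0$, the task is solved by $O(\mu_0^{-4}\varepsilon^{-2}\ln\frac1\delta)$ measurements of $K$.

(b) For two modes and arbitrary purity, it is solved with $O(\varepsilon^{-2}\ln\frac1\delta)$ copies, measured at most five at a time.

(c) Every protocol, including collective ones, needs at least $4\varepsilon^{-2}\ln\frac1{4\delta}$ copies, even for pure two-mode states.

(d) For any number of modes and purity at least $\mu_0$, the task is solved by
\[
\exp\left[c(\mu_0)\,\varepsilon^{-1/2}\ln(1/\varepsilon)\right]\ln(1/\delta)
\]
measurements of $K$, where $c(\mu_0)$ depends on $\mu_0$ alone.
\end{result}

The proofs are in Appendices~\ref{a3} and \ref{a4}. By (c), part (b) is optimal up to a constant, and so is part (a) at fixed $\mu_0$. Energy-independent scaling as $\varepsilon^{-2}$ is also available for two-mode tomography~\cite{Chen,Rubin}. The gain in (a) is that one fixed, local, passive setup achieves it. The gain in (b) is a block of five copies in place of the fourteen of Ref.~\cite{Rubin}.

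Part (d) separates detection from tomography. At fixed $\varepsilon$, $\delta$, and $\mu_0$, a constant number of copies detects the entanglement of $n$ modes. Tomography of the same class of states, at a fixed small accuracy, needs $\Omega(n^2)$ copies with any measurement~\cite{Chen}.

\section{Discussion}\label{s6}

One Stokes operator on two copies gives the transposed spectrum, and hence the logarithmic negativity, of any Gaussian state. It replaces the seven measurements of Ref.~\cite{Dutta} and needs no SWAP operator, amplifier, or reference beam. The apparatus does not grow with the number of modes, and any known nonzero efficiency can be corrected for. With Eq.~\eqref{center} where needed, the test is blind and uses the least possible number of copies per run.

The results have limits. The copies must be identical, mode matched, and phase stable with respect to each other. Gaussianity is assumed, so Eq.~\eqref{kurt} should not be used as a witness for other states. Bound entanglement, which can occur when both parties hold at least two modes~\cite{WW}, is not detected. The sample sizes are proved for ideal detectors and centered inputs, and the variance of the loss-corrected estimators depends on the energy. We also have no linear-optical realization of the extra observable used in Result~\ref{r5}(b).

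Two questions seem natural. The first is whether the dependence on $\varepsilon$ in Result~\ref{r5}(d) can be made polynomial. The second is whether blind measurements on a fixed number of copies can also decide bound entanglement.

\appendix

\section{Quadratic single-copy schemes}\label{a1}

As in the finite-dimensional arguments~\cite{Lu,Carmeli}, we show that any unmeasured direction crosses the boundary of the separable set.

The data of a quadratic scheme are an affine function of $(d,M)$, where $M=\Gamma+dd^T$. If they do not determine the state, they are constant along some direction $(d',M')\ne0$. Along the line $(d+td',M+tM')$ the covariance matrix is
\[
\Gamma(t)=\Gamma+tH-t^2d'd'^T,\qquad H=M'-dd'^T-d'd^T .
\]
Choose $d=0$ if $M'\ne0$, and $d=d'$ otherwise. Then $H\ne0$. It remains to choose $\Gamma$.

Let $\Gamma_0$ have $A=B=I$ and $C=\frac12\sigma_z$. Then $\Gamma_0+\frac i2J$ is positive definite. The matrix $\Gamma_0+\frac i2\Lambda J\Lambda$ is positive semidefinite, and its kernel is spanned by $\psi=(1,i,-1,i)^T$. For a local symplectic matrix $T=T_A\oplus T_B$, take $\Gamma=T^{-T}\Gamma_0T^{-1}$. Then $\Gamma(t)$ is physical for small $|t|$. The matrix $\Gamma(t)+\frac i2\Lambda J\Lambda$ has a simple zero eigenvalue at $t=0$, with eigenvector $T\psi$. The derivative of this eigenvalue is a positive multiple of
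\begin{equation}\label{der}
\psi^\dagger T^THT\psi=\tr(T_AT_A^TH_{AA})+\tr(T_BT_B^TH_{BB})-2\tr(T_A\sigma_zT_B^TH_{BA}).
\end{equation}

Suppose that this vanishes for all $T$. Replacing $T_B$ by $-T_B$ shows that the last term vanishes separately. The matrices $T_A\sigma_zT_B^T$ are all the real matrices of determinant $-1$. These span the $2\times2$ matrices, so $H_{BA}=0$. It follows that $\tr(PH_{AA})$ is constant over positive matrices $P$ of determinant one. Letting one eigenvalue of $P$ tend to infinity, in an arbitrary direction, gives $H_{AA}=0$. Likewise $H_{BB}=0$, which contradicts $H\ne0$.

So Eq.~\eqref{der} is nonzero for some $T$, and the eigenvalue changes sign at $t=0$. Small values of $t$ of opposite signs give a separable and an entangled Gaussian state with the same data.

\section{Blind measurements}\label{a2}

\emph{One copy of a centered state.} Let $E$ be an element of a blind POVM. Let $\Pi_A,\Pi_B$ be the local parity operators, and put $\Pi=\Pi_A\Pi_B$. Centered states commute with $\Pi$, so we may replace $E$ by $\frac12(E+\Pi E\Pi)$. For a local symplectic unitary $U$, the operator $X=U^\dagger EU-E$ then commutes with $\Pi$. It has zero mean in every centered Gaussian state.

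Let $Q(\xi)$ be the mean of $X$ in the coherent state at $\xi$. This function is bounded, continuous, and even. Centered Gaussian mixtures of coherent states are centered Gaussian states, so
\[
\int Q(\xi)\,e^{-\xi^TP\xi}\,d\xi=0\qquad\text{for all }P>0 .
\]
Differentiating at $P=I$ shows that $Qe^{-|\xi|^2}$ is orthogonal to all monomials of even degree. By evenness it is also orthogonal to those of odd degree. Completeness of the Hermite functions gives $Q=0$, and hence $X=0$.

Thus $E$ commutes with all local symplectic unitaries. Phase rotations force it to be diagonal in the Fock basis, with entries $e(k,l)$. A weak squeezer has a nonzero matrix element between $|k\rangle$ and $|k+2\rangle$, so $e(k+2,l)=e(k,l)=e(k,l+2)$. Hence $E$ is a linear combination of $I,\Pi_A,\Pi_B,\Pi$. In a centered Gaussian state these have the means $1,\mu_A,\mu_B,\mu$.

\emph{Two copies of a general state.} This case includes one copy of a general state. By Eq.~\eqref{center}, an outcome probability can be written as $\tr[E(\rho_{\sqrt2d,\Gamma}\otimes\rho_{0,\Gamma})]$. Blindness makes it a function $f(\Gamma)$ that is independent of $d$ and invariant under local symplectic maps. The bounded operator
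\[
X=\tr_2[E(I\otimes\rho_{0,\Gamma})]-f(\Gamma)I
\]
has zero mean in $\rho_{d,\Gamma}$ for every $d$. So its Weyl symbol, a tempered distribution, has zero convolution with a Gaussian. The Fourier transform of a Gaussian has no zeros, and therefore $X=0$. Taking the vacuum expectation of $X$ gives $f(\Gamma)=\tr(E_0\rho_{0,\Gamma})$, where $E_0=\langle0|E|0\rangle$ acts on the second copy. By the first case, $f$ is affine in $\mu_A,\mu_B,\mu$.

\emph{The purities do not decide separability.} This is known~\cite{ASI}, and an example is short. Let $2\Gamma$ have diagonal blocks $2I$ and off-diagonal block
\[
\tfrac{\sqrt5}{2}\,\sigma_z\qquad\text{or}\qquad\mathrm{diag}\big(\tfrac{\sqrt{135}}8,0\big).
\]
The squared symplectic eigenvalues of $2\Gamma$ are $\frac{11}4,\frac{11}4$ in the first case and $4\pm\frac14\sqrt{135}$ in the second. All exceed one, so both states are physical. Both have $\mu_A=\mu_B=\frac12$ and $\mu=\frac4{11}$. The first has $y_1=2-\frac12\sqrt5<1$ and is entangled. The second equals its partial transpose and is separable. This proves Result~\ref{r4}.

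\section{Sample size for two modes}\label{a3}

We use the median-of-means estimator~\cite{LM}. It finds the mean of a variable of variance at most $V$ to within $\tau$, with failure probability $\delta$, from $O((1+V/\tau^2)\ln\frac1\delta)$ samples. Each test below makes at most three such estimates, and we allow failure probability $\delta/3$ for each. A bar denotes an estimate, and $c$ denotes absolute constants. Since $\varepsilon\le\frac12$, the condition $y_1\le e^{-\varepsilon}$ implies $x_1\le-\varepsilon$.

Put $x=x_2$ and $u=1+x_1+x_2=1+\av{F_1}$. Since $x\ge|x_1|$ and $x_1>-1$, we have $u\ge\max(1,x)$ and $h_j\le(j+1)x^j$. Now $F_1^2=2F_1+6F_2$. Also, $F_2^2$ is a linear combination of $F_2,F_3,F_4$, because it has degree four in $K^2$ and vanishes at $K^2=0$ and $K^2=1$. Hence
\begin{equation}\label{var2}
\av{F_1^2}\le cxu\le cu^2,\qquad\av{F_2^2}\le cx^2u^2 .
\end{equation}
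In particular, $O(\ln\frac1\delta)$ runs give an estimate $\bar u\in[\frac23u,\frac43u]$. Both tests start with this step.

\emph{A sign test.} Let $F_1^*$ come from a second, independent run, and define
\[
Z=F_1F_1^*-F_2+\tfrac\varepsilon4(F_1+\varepsilon),\qquad
\av Z=x_1x_2+\tfrac\varepsilon4(x_1+x_2+\varepsilon).
\]
For a separable state, $\av Z\ge\frac\varepsilon4(x+\varepsilon)$. If $x_1\le-\varepsilon$, then $x\ge\varepsilon$ and $\av Z\le-\frac34\varepsilon x\le-\frac\varepsilon4(x+\varepsilon)$. By Eq.~\eqref{var2},
\[
\mathrm{Var}\,Z\le c(x^2u^2+\varepsilon^2xu)\le cu^2(x+\varepsilon)^2 .
\]
So, whenever $u\le u_0$, the sign of $\av Z$ is found from $O(u_0^2\varepsilon^{-2}\ln\frac1\delta)$ runs.

\emph{Part (a).} A separable state has $u\le(1+x_1)(1+x_2)\le\mu_0^{-2}$. If $\bar u>\frac43\mu_0^{-2}$, report entanglement. Otherwise $u\le2\mu_0^{-2}$, and we apply the sign test.

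\emph{Part (b).} If $\bar u\le4$, then $u\le6$ and we apply the sign test. Otherwise $u>3$, so $x\ge\frac12(u-1)\ge\frac13u$. Put $v=\mu^{-2}=u+x_1x_2$. Separable states have $v\ge u$, while $x_1\le-\varepsilon$ gives $v\le(1-\frac\varepsilon3)u$. It suffices to estimate $u$ and $v$ with relative error $\varepsilon/20$, and to report entanglement if $\bar v/\bar u<1-\varepsilon/10$. For $u$ this costs $O(\varepsilon^{-2}\ln\frac1\delta)$ runs by Eq.~\eqref{var2}. We need a variable with mean $v$ and variance at most $cv^2$.

Let $\nu_1,\nu_2\ge\frac12$ be the symplectic eigenvalues of $\Gamma$, and put $z_k=4\nu_k^2-1\ge0$. Then $v=1+(z_1+z_2)+z_1z_2$. For $L=L_A+L_B$, Result~\ref{r1} with $\Lambda=I$ gives $\av{2L^2}=z_1+z_2$ and $\av{L^4}\le cv^2$.

For the product $z_1z_2$, prepare four centered copies from five and measure
\[
\hat D=\det\big[\hat R_k^{(i)}\big]_{i,k=1}^4 ,
\]
where $i$ labels the copy. By Laplace expansion, $\hat D$ is a sum of products of a Stokes operator of Alice and one of Bob. It therefore conserves the total photon number and defines a self-adjoint operator. Operators on different copies commute, so expanding both determinants in $\hat D^2$ gives
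\[
\av{D^2}=4!\,\det\big(\Gamma+\tfrac i2J\big)=24\prod_k\big(\nu_k^2-\tfrac14\big)=\tfrac32z_1z_2 .
\]
Symplectic matrices have determinant one. Thus $\hat D$ is invariant under a common symplectic map on the copies, and we may evaluate $\av{D^4}$ on a product of thermal states. Each monomial of $\hat D^4$ contains eight quadratures of each mode. Contractions between different modes vanish, and those within mode $k$ have modulus at most $\nu_k$. Wick's theorem gives $\av{D^4}\le c(\nu_1\nu_2)^4\le cv^2$. Hence $1+2L^2+\frac23D^2$, with $L$ and $D$ taken from separate runs, is the required variable.

\emph{Part (c).} The vacuum is separable, and the TMSV with $r=\varepsilon/2$ has $E_N=\varepsilon$. For $N$ copies their squared overlap is $\mathcal F=(\cosh r)^{-2N}\ge e^{-N\varepsilon^2/4}$. Any test errs on one of them with probability at least $\frac12(1-\sqrt{1-\mathcal F})\ge\mathcal F/4$~\cite{Helstrom}. Requiring $\mathcal F/4\le\delta$ gives the bound.

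\section{Sample size for any number of modes}\label{a4}

Put $p_j=\sum_kx_k^j$ and $b=\mu_0^{-2}\ge1$. For a centered state,
\begin{equation}\label{logG}
\ln G(s)=\sum_{j\ge1}\frac{p_j}{j}(-s)^j .
\end{equation}
In particular $p_1=h_1\ge0$ and $p_1^2+p_2=2h_2$. A PPT state of purity at least $\mu_0$ has $x_k\ge0$, $p_1\le b-1$, and $p_2\le p_1^2$.

\emph{Step 1: variances.} Let $Y=1+p_1+\sqrt{p_2}$. For complex $s$ with $|s|\le1/(2Y)$ we have $|x_ks|\le\frac12$. Using $|\ln(1+z)-z|\le|z|^2$ for $|z|\le\frac12$, we get
\begin{equation}\label{disc}
|\ln G(s)|\le p_1|s|+p_2|s|^2<1 .
\end{equation}
Choose $\varphi$ with $\sinh^2(\varphi/2)=1/(16Y)$. Equation~\eqref{F} at $\theta=i\varphi$ has nonnegative terms, so $F_j\le(16Y)^j\cosh K\varphi$. Moreover, $\av{\cosh^2K\varphi}\le\av{\cosh2K\varphi}=G(-\sinh^2\varphi)$, and $\sinh^2\varphi\le1/(2Y)$. Therefore, for every $n$,
\begin{equation}\label{varn}
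\av{F_j^2}\le e\,(16Y)^{2j}.
\end{equation}

\emph{Step 2: a preliminary test.} Put $g=1+2h_2=1+p_1^2+p_2$, so that $Y^2\le3g$. By Eq.~\eqref{varn}, $O(\ln\frac1\delta)$ runs give $\bar g\in[\frac23g,\frac43g]$, except with probability $\delta/2$. The PPT states under consideration have $g\le2b^2$. If $\bar g>3b^2$, report entanglement. Otherwise $g\le\frac92b^2$, and so $Y\le4b$. We assume this from now on.

\emph{Step 3: a polynomial witness.} Let $T_m$ be the Chebyshev polynomial of degree $m$, and define
\[
W=\sum_kx_k^2\,T_m(1-2x_k/b)^2 .
\]
In the PPT case all $x_k$ lie in $[0,b]$, so $W\le p_2\le b^2$. If $x_1\le-\varepsilon$, the first term alone gives
\[
W\ge\varepsilon^2T_m(1+2\varepsilon/b)^2\ge\tfrac14\varepsilon^2\big(1+2\sqrt{\varepsilon/b}\big)^{2m}.
\]
This is at least $b^2+2$ for some $m=O\big(\sqrt{b/\varepsilon}\,\ln(b/\varepsilon)\big)$. It then suffices to estimate $W$ to within $\frac12$.

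Put $\ell=2m+2$. We can write $W=\sum_{j\le\ell}c_jp_j$. The coefficients of $T_m(1-2x/b)$ alternate in sign, so their absolute sum is $T_m(1+2/b)\le6^m$. Hence $\sum_j|c_j|\le36^m$.

\emph{Step 4: estimation.} Estimate each of $h_1,\dots,h_\ell$ to within $\tau\le\frac12$. By Eq.~\eqref{varn}, this takes $O\big((64b)^{2\ell}\tau^{-2}\ln(\ell/\delta)\big)$ runs, with total failure probability $\delta/2$. Define
\[
\bar G(s)=G(s)+\sum_{j=1}^{\ell}(\bar h_j-h_j)(-s)^j .
\]
Its Taylor coefficients up to order $\ell$ are known from the data. So are the numbers $\bar p_1,\dots,\bar p_\ell$ obtained from $\ln\bar G$ as in Eq.~\eqref{logG}.

On the disc $|s|\le1/(8b)$ we have $|\bar G-G|\le\tau/7$, and $|G|\ge1/e$ by Eq.~\eqref{disc}. Thus $|\ln\bar G-\ln G|\le\tau$ there. Cauchy's estimate gives $|\bar p_j-p_j|\le\ell(8b)^\ell\tau$ for $j\le\ell$. With
\[
\tau^{-1}=2\ell\,36^m(8b)^\ell ,
\]
the error in $W$ is at most $\frac12$. The total number of runs is $\exp[O(m\ln2b)]\ln\frac1\delta$. This proves Result~\ref{r5}(d).

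\end{document}
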